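\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\SA}{{\mathcal A}}
\newcommand{\SB}{{\mathcal B}}
\newcommand{\SE}{{\mathcal E}}
\newcommand{\SG}{{\mathcal G}}
\newcommand{\SL}{{\mathcal L}}
\newcommand{\SO}{{\mathcal O}}
\newcommand{\SP}{{\mathcal P}}
\newcommand{\SQ}{{\mathcal Q}}
\newcommand{\ST}{{\mathcal T}}
\newcommand{\SU}{{\mathcal U}}
\newcommand{\SV}{{\mathcal V}}
\newcommand{\SW}{{\mathcal W}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\op}{\operatorname}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{proposition}{Proposition}[section]
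\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Sheaves on moduli spaces of vector bundles]{Semistable sheaves on a moduli space of vector bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the moduli space of stable vector bundles of rank $r\geq 2$ and fixed determinant of coprime degree on a smooth complex projective curve $X$ of genus $g\geq 2$, with $(r,g)\neq(2,2)$. We prove a sharp Bogomolov inequality for semistable sheaves on $M$, in which the discriminant is evaluated on a product of two Hecke lines. The stable reflexive sheaves giving equality are exactly the twisted tensor products of Schur functors of the Poincar\'e bundle at distinct points of $X$. It follows that $X$ is an entire moduli space of semistable sheaves on $M$. We also show that every nef vector bundle on $M$ whose rank and degree are small compared with the genus is an iterated extension of these tensor products.
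\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective curve of genus $g\geq 2$. Let $M$ be the moduli space of stable vector bundles on $X$ of rank $r\geq 2$ and determinant $\xi$, where $\deg\xi$ is coprime to $r$. It is a Fano manifold with $\Pic(M)\cong\ZZ$. A Poincar\'e bundle $\SU$ on $X\times M$ gives a vector bundle $\SU_x$ on $M$ for each $x\in X$.

Narasimhan and Ramanan proved that the small deformations of $\SU_x$ are those obtained by moving $x$ \cite{NR75}. The stability of these bundles was studied in \cite{BBN97,BBN09}, and Lange and Newstead showed that they are pairwise non-isomorphic \cite{LN05}. Thus $X$ appears as a connected component of a moduli space of sheaves on $M$. The same bundles govern the moduli spaces of framed bundles. The Torelli theorem for those spaces reads the marked point $x$ off $\PP(\SU_x)$ \cite{BGM10}, and the computation of their automorphisms by Alfaya and Biswas uses the fact that this projective bundle is not self-dual for $r>2$ \cite{AB18}.

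These results concern sheaves which are known in advance. They do not say which other sheaves exist on $M$, or even whether the moduli space containing $X$ has a second component. In rank one there is a complete answer: by the autoduality of the Jacobian, a line bundle on it is a product of the bundles $\SU_x^{\pm1}$ if and only if its first Chern class vanishes. Our aim is to prove a statement of this kind in every rank.

The numerical invariant that we need is the following. Let $E^-\subset E^+$ be vector bundles of rank $r$ on $X$ with $E^+/E^-\cong\CC_x^2$ and $\det E^+\cong\xi(x)$. The bundles lying strictly between them form a projective line $\ell$, called a Hecke line \cite{NR78}. Doing this at two distinct points at once produces a surface $Q\cong\PP^1\times\PP^1$, which we call a Hecke quadric. Assume that $(r,g)\neq(2,2)$. Then a general $Q$ parametrizes only stable bundles, so it maps to $M$. For a torsion-free sheaf $\SV$ of rank $m$ on $M$, set
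$$\deg\SV=c_1(\SV)\cdot\ell\, ,\qquad \delta(\SV)=\tfrac12\left(2m\,c_2(\SV)-(m-1)\,c_1(\SV)^2\right)\cdot Q\, .$$
Unless stated otherwise, stability means slope stability. A vector bundle on $M$ will be called \emph{tautological} if it has the form
$$\SL\otimes S_{\lambda_1}(\SU_{x_1})\otimes\cdots\otimes S_{\lambda_k}(\SU_{x_k})\, ,\qquad k\geq0\, ,$$
where $\SL$ is a line bundle, the points $x_i$ are distinct, and $S_{\lambda_i}$ is the Schur functor of a nonzero partition with at most $r-1$ parts. Our main result is the following (see Theorem \ref{thm:main}):

\begin{theorem}\label{thm:mainIntro}
Every semistable torsion-free sheaf $\SV$ on $M$ satisfies
$$\delta(\SV)\,\geq\,0\, .$$
If $\SV$ is reflexive, then equality holds if and only if $\SV$ is locally free and is an iterated extension of tautological bundles of the same slope. Every tautological bundle is stable, and it determines $\SL$ and the set of pairs $(x_i,\lambda_i)$.
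\end{theorem}

So the vanishing of one Chern number characterizes the tautological bundles among stable reflexive sheaves of all ranks. The usual Bogomolov inequality cannot do this, because $M$ is simply connected and only sums of copies of a line bundle attain equality in it. In rank $r$ we obtain the following (see Corollary \ref{cor:moduli}):

\begin{corollary}\label{cor:moduliIntro}
The map $x\longmapsto\SU_x$ is an isomorphism from $X$ onto the whole moduli space of Gieseker semistable sheaves on $M$ with Chern character $\ch(\SU_x)$.
\end{corollary}

When the genus is large, the condition on $\delta$ holds automatically for nef vector bundles of small rank and degree. This gives an analogue for $M$ of the splitting theorems of Barth--Van de Ven and Sato for projective spaces of large dimension \cite{BV74,Sa77} (see Theorem \ref{thm:nef}):

\begin{theorem}\label{thm:nefIntro}
Let $\SV$ be a vector bundle on $M$ of rank $m$ and degree $e$. Assume that one of the following holds:
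\begin{enumerate}
\item $\SV$ is semistable, it is nef on every Hecke line in $M$, and $m+e<(r-1)(g-1)$;
\item $\SV$ is nef, and $2^m m^2(e+1)\leq(r-1)(g-1)$.
\end{enumerate}
Then $\SV$ is an iterated extension of tautological bundles.
\end{theorem}

The bound in (1) has the right order of growth in $g$ (see Remark \ref{rem:sharp}). We make no such claim for (2), and we do not classify the sheaves with $\delta>0$. Theorems \ref{thm:mainIntro} and \ref{thm:nefIntro} are proved below for determinants of any degree, on the stack of stable bundles, provided that its complement has codimension at least three.

The closest earlier classification that we know is due to Biswas and G\'omez \cite{BG20}: a vector bundle on $M$ which is trivial on every Hecke curve is trivial. Tautological bundles are invisible to that theorem, since they jump on the Hecke lines at the points $x_i$.

The main step in our proof is the restriction theorem of Section \ref{sec:restriction}. On the stack of all bundles there are products of $n$ Hecke lines for every $n$, and we show that a semistable sheaf of rank $m$ stays semistable on a general such product once $n>m^2/2$. We use the Grauert--M\"ulich method \cite[\S3.1]{HL10}. Its error term is $2/n$, while the symmetry among the $n$ points keeps the Harder--Narasimhan slopes at least $4/m^2$ apart. In Section \ref{sec:trivial} we pass from triviality on a Hecke quadric to representations of $\op{SL}_r(\SO(X\setminus\{x\}))$. This relies on the uniformization theorem of Beauville and Laszlo \cite{BL94}, and on the familiar relation between evaluation representations and bundles on the stack (see \cite{Te98}). The classification is completed in Section \ref{sec:classification}. Section \ref{sec:nef} treats nef bundles by constraining their Chern polynomials, a method going back to Tango \cite{Ta74}.

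\section{Products of Hecke lines}\label{sec:hecke}

From now on the degree of $\xi$ is arbitrary. Let $\SB$ be the stack of vector bundles $E$ of rank $r$ on $X$ with an isomorphism $\det E\cong\xi$. It is smooth and irreducible. Let $\SE$ be the universal bundle on $X\times\SB$, let $\SB^s\subset\SB$ be the stable locus, and let $\kappa$ be the codimension of $\SB\setminus\SB^s$.

The bundles having a subbundle of rank $r_1$ and degree $d_1$ lie in codimension at least $r_1(r-r_1)(g-1)+rd_1-r_1\deg\xi$. Hence
\begin{equation}\label{eq:kappa}
\kappa\geq(r-1)(g-1)\, ,\qquad\text{and}\qquad \kappa>(r-1)(g-1)\ \text{ in the coprime case.}
\end{equation}
\emph{We assume throughout that $\kappa\geq3$.} This holds in the setting of the introduction.

All sheaves are coherent, and their local properties are checked on smooth charts. A reflexive sheaf on $\SB^s$ has a unique reflexive extension to $\SB$, which we denote by the same symbol. It is locally free outside a closed substack of codimension at least three.

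In the coprime case $\SB^s\longrightarrow M$ is a $\mu_r$-gerbe. Sheaves on $M$ are the sheaves on $\SB^s$ on which $\mu_r$ acts trivially, and this class is closed under subsheaves and quotients. The pullback of $\SU$ is the tensor product of $\SE$ with a line bundle from $\SB^s$. We may therefore work on $\SB^s$.

Let $\bx=(x_1,\ldots,x_n)$ be a tuple of distinct points of $X$. Let $\SQ_\bx$ be the stack of inclusions $E^-\subset E^+$ of vector bundles of rank $r$ with
$$E^+/E^-\,\cong\,\bigoplus_{i=1}^n\CC_{x_i}^2\, ,$$
together with an isomorphism $\det E^+\cong\xi(x_1+\cdots+x_n)$. Let $\SP_\bx$ parametrize, in addition, a bundle $E$ between $E^-$ and $E^+$ such that $E/E^-$ has length one at each $x_i$. Then $\det E\cong\xi$, and we have morphisms
$$\SB\,\stackrel{p}{\longleftarrow}\,\SP_\bx\,\stackrel{q}{\longrightarrow}\,\SQ_\bx\, .$$
A fiber $Y\cong(\PP^1)^n$ of $q$ will be called a \emph{Hecke product} at $\bx$. For $n=1$ it is a Hecke line, and for $n=2$ a Hecke quadric. Restriction to $Y$ always means pullback by $p|_Y$. Let $h_i$ be the hyperplane class of the $i$-th factor of $Y$, and put $H=h_1+\cdots+h_n$.

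\begin{lemma}\label{lem:basic}
The morphism $p$ is smooth and projective, and its fibers are products of flag varieties. For every Hecke product $Y$ at $\bx$ the following hold.
\begin{enumerate}
\item The relative cotangent bundle $\Omega_p|_Y$ is an iterated extension of line bundles of the form $\SO(h_i)$ and $\SO(2h_i)$.
\item If $z\notin\{x_1,\ldots,x_n\}$, then $\SE_z|_Y$ is trivial.
\item The line bundle $L=\det R\Gamma(X,\SE)^{-1}$ on $\SB$ restricts to $\SO(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be a local parameter at $x_i$. Given $E$, the choice of $E^\pm$ near $x_i$ is the choice of a line contained in a hyperplane,
$$tE^+/tE\,\subseteq\,E^-/tE\,\subset\,E/tE\, .$$
This describes the fibers of $p$. Along $Y$, the graded pieces of this flag are $\SO(h_i)$, $\SO^{\oplus(r-2)}$ and $\SO(-h_i)$, in increasing order. The tangent space of the flag variety is filtered by the spaces of homomorphisms from one piece to a later piece. This gives (1). Statements (2) and (3) hold because $E^-$ is constant along $Y$, and $E/E^-$ is the sum of the line bundles $\SO(-h_i)$ placed at the points $x_i$.
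\end{proof}

Letting $\bx$ vary, we get smooth irreducible stacks $\SP_n\longrightarrow\SQ_n$, on which the symmetric group $S_n$ acts by renumbering the points. A \emph{general} Hecke product is the fiber over a general point of $\SQ_n$. Since $p$ and $q$ are smooth, we have the following facts.
\begin{itemize}
\item A general Hecke product of dimension $n$ avoids any given closed substack of $\SB$ of codimension greater than $n$. In particular, it lies in $\SB^s$ if $n<\kappa$.
\item By generic flatness, restriction to a general Hecke product preserves any given exact sequence and commutes with Chern classes. It also keeps a given sheaf torsion-free, or reflexive.
\item A general coordinate subproduct of a general Hecke product is again general.
\end{itemize}

Let $\SV$ be a torsion-free sheaf of rank $m$ on $\SB^s$. Its degree is the degree of $\det\SV$ on any Hecke line, and $\mu(\SV)=\deg\SV/m$. We define stability using this slope. In the coprime case this is the usual notion on $M$, since $\Pic(M)\cong\ZZ$. On every Hecke product, $\det\SV$ restricts to $\SO((\deg\SV)H)$. For a general Hecke quadric $Q$, we put
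\begin{equation}\label{eq:delta}
\delta(\SV)\,=\,(\deg\SV)^2-m\,\ch_2(\SV)\cdot Q\,=\,\tfrac12\,\Delta(\SV)\cdot Q\, ,
\end{equation}
where $\Delta=2mc_2-(m-1)c_1^2$. This number is unchanged when $\SV$ is tensored by a line bundle.

Let $x\neq y$. The Hecke lines at $x$ contained in a Hecke quadric at $(x,y)$ are parametrized by a morphism $\PP^1\longrightarrow\SQ_x$. We call it a \emph{$y$-line} in $\SQ_x$. The $y$-lines form an irreducible family, with base $\SQ_{(x,y)}$.

\begin{lemma}\label{lem:chains}
Any two points of $\SB$ are joined by a chain of Hecke lines at $y$. Any two points of $\SQ_x$ are joined by a chain of $y$-lines.
\end{lemma}

\begin{proof}
On the affine curve $X\setminus\{y\}$, a vector bundle is the direct sum of its determinant and a trivial bundle. So two points of $\SB$ become isomorphic there, compatibly with their determinants. The same holds for two points of $\SQ_x$. Indeed, the automorphisms of $E^+|_{X\setminus\{y\}}$ of determinant one include the elementary ones, so they surject onto $\op{SL}(E^+_x)$, and this group is transitive on subspaces of codimension two.

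In both cases we are left with two lattices of equal volume in $\CC((t))^r$, where $t$ is a local parameter at $y$. They have bases $(e_i)$ and $(t^{a_i}e_i)$ with $\sum a_i=0$. Replacing two basis vectors $e_i,e_j$ by $te_i,t^{-1}e_j$ is a move along a Hecke line at $y$. Finitely many such moves take one lattice to the other.
\end{proof}

\begin{lemma}\label{lem:meet}
A nonzero effective divisor on $\SQ_x$ meets every $y$-line. An irreducible closed substack of $\SB$ of codimension two meets every Hecke quadric.
\end{lemma}

\begin{proof}
Let $D$ be a nonzero effective divisor on $\SQ_x$. If one $y$-line misses $D$, then $\SO(D)$ has degree zero on all of them. Each $y$-line is then disjoint from $D$ or contained in it, contrary to Lemma \ref{lem:chains}.

Let $Z\subset\SB$ be irreducible of codimension two. Its preimage $p^{-1}(Z)\subset\SP_x$ is also irreducible of codimension two, so $Z'=q(p^{-1}(Z))$ has codimension one or two in $\SQ_x$. In the second case $p^{-1}(Z)=q^{-1}(Z')$. Then $Z$ contains every Hecke line at $x$ that meets it, again contrary to Lemma \ref{lem:chains}. So $Z'$ is a divisor, and it meets every $y$-line. This says that $Z$ meets every Hecke quadric at $(x,y)$.
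\end{proof}

\begin{corollary}\label{cor:hull}
For a torsion-free sheaf $\SV$ on $\SB^s$ we have $\delta(\SV)\geq\delta(\SV^{\vee\vee})$. Equality holds if and only if $\SV^{\vee\vee}/\SV$ is supported in codimension at least three.
\end{corollary}

\begin{proof}
By \eqref{eq:delta}, the difference is the rank of $\SV$ times the length of $(\SV^{\vee\vee}/\SV)|_Q$ for a general $Q$. Apply Lemma \ref{lem:meet}.
\end{proof}

\section{The restriction theorem and the Bogomolov inequality}\label{sec:restriction}

For a sheaf $\SG$ of rank $m'>0$ on $Y\cong(\PP^1)^n$ with $c_1(\SG)=\sum d_ih_i$, put
$$\mu_Y(\SG)\,=\,\frac{d_1+\cdots+d_n}{n\,m'}\, .$$
This is a positive multiple of the slope with respect to $H$. If $\SV$ is a torsion-free sheaf on $\SB$ and $Y$ is a general Hecke product, then $\mu_Y(\SV|_Y)=\mu(\SV)$.

\begin{theorem}\label{thm:restriction}
Let $\SV$ be a semistable reflexive sheaf of rank $m$ on $\SB$, and let $n>m^2/2$. Then the restriction of $\SV$ to a general Hecke product $Y$ of dimension $n$ is semistable with respect to $H$.
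\end{theorem}

\begin{proof}
Over a dense open substack $\SQ^0\subset\SQ_n$, the Harder--Narasimhan filtrations of the sheaves $\SV|_Y$ form a flat family. This follows from \cite[Theorem 2.3.2]{HL10} on smooth charts, and from the uniqueness of the filtration. The ranks and first Chern classes of the graded pieces are therefore constant on $\SQ^0$.

Since $\SQ_n$ is irreducible, $\SQ^0$ meets each of its translates under $S_n$. A permutation only renumbers the factors of $Y$, so it preserves both $\SV|_Y$ and $H$. It follows that the first Chern class of every graded piece is invariant under $S_n$, and hence is an integer multiple of $H$. Thus the slope of a piece of rank $m'$ lies in $\frac1{m'}\ZZ$.

Suppose that the filtration is not trivial. Let $\mu_1>\mu_2$ be its two largest slopes, and let $m_1,m_2$ be the corresponding ranks. Then
\begin{equation}\label{eq:gap}
\mu_1-\mu_2\,\geq\,\frac1{m_1m_2}\,\geq\,\frac4{m^2}\,>\,\frac2n\, .
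\end{equation}

Fix a general $\bx$. Let $\SW\subset p^*\SV$ be the saturated subsheaf on $\SP_\bx$ whose restriction to a general fiber $Y$ is the maximal destabilizing subsheaf. The pullback $p^*\SV$ has a canonical connection along the fibers of $p$. The second fundamental form of $\SW$ for this connection is an $\SO$-linear map
$$\beta\,:\,\SW\,\longrightarrow\,(p^*\SV/\SW)\otimes\Omega_p\, .$$
On a general $Y$, the source is semistable of slope $\mu_1$. By Lemma \ref{lem:basic}(1), every subsheaf of the target has slope at most $\mu_2+2/n$. So \eqref{eq:gap} gives $\beta|_Y=0$. As the target is torsion-free, $\beta=0$.

On the open set where $\SV$ is locally free and $\SW$ is a subbundle, $\SW$ defines a map to the Grassmann bundle of $\SV$. Its derivative along the fibers of $p$ is $\beta$. These fibers are irreducible, so the map is constant along them. Hence there is a saturated subsheaf $\SW'\subset\SV$ such that $p^*\SW'$ agrees with $\SW$ generically. Both are saturated in $p^*\SV$, so they are equal. Therefore $\mu(\SW')=\mu_1>\mu(\SV)$, which contradicts the semistability of $\SV$.
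\end{proof}

We say that a reflexive sheaf on $\SB$ is \emph{Hecke trivial} if its restriction to a general Hecke quadric is a trivial vector bundle.

\begin{proposition}\label{prop:bogomolov}
Let $\SV$ be a semistable reflexive sheaf on $\SB$. Then $\delta(\SV)\geq0$. If $\delta(\SV)=0$, then $t=\mu(\SV)$ is an integer and $\SV\otimes L^{-t}$ is Hecke trivial.
\end{proposition}

\begin{proof}
Let $m$ be the rank of $\SV$. Choose $n\geq2$ with $n>m^2/2$, and let $Y$ be a general Hecke product of dimension $n$. The class $H^{n-2}$ is $(n-2)!$ times the sum of the classes of the $\binom n2$ coordinate quadrics. Hence
$$\Delta(\SV|_Y)\cdot H^{n-2}\,=\,n!\,\delta(\SV)\, .$$
By Theorem \ref{thm:restriction} and the Bogomolov inequality on $Y$ \cite[Theorem 7.3.1]{HL10}, this number is nonnegative.

Suppose that it is zero. The sheaf $\SA=\mathcal{E}nd(\SV|_Y)$ is reflexive and semistable, with $c_1(\SA)=0$ and $\ch_2(\SA)\cdot H^{n-2}=0$. By a theorem of Simpson \cite[Theorem 2]{Si92}, a sheaf with these properties on a smooth complex projective variety is locally free and is an iterated extension of unitary flat bundles. Since $Y$ is simply connected and $H^1(Y,\SO_Y)=0$, the bundle $\SA$ is trivial.

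Let $Q\subset Y$ be a general coordinate quadric. Then $\SV$ is locally free along $Q$, and $\mathcal{E}nd(\SV|_Q)$ is trivial. On each line of either ruling, $\SV$ is therefore a sum of line bundles of one degree, which must be $t$. Thus $t\in\ZZ$, and $\SV\otimes L^{-t}$ is trivial on all these lines. It follows that it is trivial on $Q$.
\end{proof}

\section{Hecke trivial sheaves}\label{sec:trivial}

Let $\SV$ be a reflexive sheaf on $\SB$. We say that $x\in X$ is \emph{good} for $\SV$ if, for some $y\neq x$, there is a Hecke quadric at $(x,y)$ along which $\SV$ is locally free and trivial. If $\SV$ is Hecke trivial, then all but finitely many points are good for it.

\begin{lemma}\label{lem:alllines}
If $x$ is good for $\SV$, then $\SV$ is locally free on the whole of $\SB$. Moreover, on $\SP_x$ we have $p^*\SV\cong q^*\SV'$ for a vector bundle $\SV'$ on $\SQ_x$.
\end{lemma}

\begin{proof}
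Let $Z\subset\SB$ be the locus where $\SV$ is not locally free, and put $\SQ'=\SQ_x\setminus q(p^{-1}(Z))$. As $Z$ has codimension at least three, the complement of $\SQ'$ has codimension at least two.

Along a line $\ell$ belonging to $\SQ'$, the sheaf $\SV$ is a vector bundle of degree zero. It is trivial on $\ell$ if and only if $H^0(\ell,\SV|_\ell(-1))=0$. The cohomology of $\SV|_\ell(-1)$ is computed, locally on $\SQ'$, by a map between vector bundles of the same rank. So the jumping locus is locally the zero set of a determinant.

The quadric in the definition of a good point gives a $y$-line which lies in $\SQ'$ and contains no jumping line. If the jumping locus were nonempty, its closure would be a divisor on $\SQ_x$ disjoint from this $y$-line. This is excluded by Lemma \ref{lem:meet}.

Thus $q^*q_*p^*\SV\longrightarrow p^*\SV$ is an isomorphism over $\SQ'$. Let $\SV'$ be the reflexive extension of $(q_*p^*\SV)|_{\SQ'}$ to $\SQ_x$. The reflexive sheaves $q^*\SV'$ and $p^*\SV$ agree outside a closed substack of codimension at least two, so they are isomorphic. Since $p$ and $q$ are faithfully flat, $p^{-1}(Z)$ is the inverse image under $q$ of the locus where $\SV'$ is not locally free. Hence $Z$ contains every Hecke line at $x$ that meets it. By Lemma \ref{lem:chains}, $Z$ is empty, and $\SV'$ is locally free.
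\end{proof}

Fix $x\in X$, and put $A=\SO(X\setminus\{x\})$ and $\Gamma=\op{SL}_r(A)$. After tensoring all bundles on $X$ by a fixed line bundle of degree zero, we may assume that $\xi=\SO_X(dx)$. This does not affect Hecke products or the bundles $\SE_z$.

Let $\Gr$ be the affine Grassmannian of points of $\SB$ endowed with a trivialization over $X\setminus\{x\}$ compatible with the determinant. We use the following results; see \cite[\S\S3 and 6]{BL94}, \cite{LS97} and \cite{Fa03}.
\begin{itemize}
\item The morphism $\Gr\longrightarrow\SB$ is a $\Gamma$-torsor, locally trivial in the \'etale topology.
\item The ind-group $\Gamma$ is integral. Its Lie algebra is $\fg\otimes A$, where $\fg=\mathfrak{sl}_r(\CC)$.
\item The ind-scheme $\Gr$ is the increasing union of its Schubert varieties, which are normal and projective.
\end{itemize}
A finite dimensional algebraic representation $R$ of $\Gamma$ defines an associated vector bundle $\SV_R$ on $\SB$. For $z\neq x$, evaluation at $z$ makes $\CC^r$ into a representation $V_z$ of $\Gamma$, and its associated bundle is $\SE_z$.

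\begin{proposition}\label{prop:rep}
The functor $R\longmapsto\SV_R$ is exact and fully faithful. Every reflexive sheaf for which $x$ is good is isomorphic to some $\SV_R$.
\end{proposition}

\begin{proof}
Exactness is clear. A morphism $\SV_R\longrightarrow\SV_{R'}$ is a $\Gamma$-equivariant map $\Gr\longrightarrow\Hom(R,R')$. Such a map is constant, because $\Gr$ is an increasing union of projective varieties. This proves full faithfulness.

Let $x$ be good for $\SV$. We claim that the pullback of $\SV$ to $\Gr$ is trivial. Fix $E_0\in\Gr$, and let $C_k$ be the variety of chains
$$(E_0,\ell_1,E_1,\ldots,\ell_k,E_k)\, ,$$
where $\ell_j$ is a Hecke line at $x$ containing $E_{j-1}$ and $E_j$. It is a tower of flag bundles and $\PP^1$-bundles. The map $\varepsilon_k:C_k\longrightarrow\Gr$ given by $E_k$ is the standard convolution resolution of a Schubert variety $S_k$, namely the closure of the set of lattices in relative position $(k,0,\ldots,0,-k)$ to $E_0$. The $S_k$ exhaust $\Gr$.

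By Lemma \ref{lem:alllines}, the pullbacks of $\SV$ to $C_k$ by $E_k$ and by $E_{k-1}$ are both isomorphic to the pullback of $\SV'$ by $\ell_k$. By induction, $\varepsilon_k^*\SV$ is trivial. As $S_k$ is normal and $\varepsilon_k$ is birational onto it, we have $\varepsilon_{k*}\SO_{C_k}=\SO_{S_k}$. The projection formula now shows that $\SV|_{S_k}$ is trivial. There is a unique trivialization inducing the identity on the fiber $R$ of $\SV$ at $E_0$. These trivializations are compatible as $k$ grows, which proves the claim.

The natural $\Gamma$-linearization of this trivial bundle is a morphism $\Gamma\times\Gr\longrightarrow\op{GL}(R)$. As above, it is independent of the second variable. It is therefore a representation of $\Gamma$, and $\SV\cong\SV_R$.
\end{proof}

The next lemma is standard for current algebras (see \cite{CFK10}). We recall the argument.

\begin{lemma}\label{lem:simple}
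In finite dimensional algebraic representations, $\Gamma$ and $\fg\otimes A$ have the same invariant subspaces and the same intertwining maps. The irreducible representations of $\Gamma$ are the tensor products
$$S_{\lambda_1}(V_{z_1})\otimes\cdots\otimes S_{\lambda_k}(V_{z_k})\, ,$$
where the $z_i\in X\setminus\{x\}$ are distinct and the $\lambda_i$ are nonzero partitions with at most $r-1$ parts. Different sets of pairs $(z_i,\lambda_i)$ give non-isomorphic representations.
\end{lemma}

\begin{proof}
If a subspace or a linear map is invariant under $\fg\otimes A$, then its orbit map on $\Gamma$ has zero differential at the identity, and so everywhere. Since $\Gamma$ is integral and the characteristic is zero, the orbit map is constant. This proves the first assertion.

The kernel of a finite dimensional simple $\fg\otimes A$-module is an ideal of finite codimension. As $\fg$ is simple, it equals $\fg\otimes I$ for an ideal $I\subset A$. The Lie algebra $\fg\otimes(A/I)$ is perfect, so its radical $\fg\otimes(\sqrt I/I)$ acts as zero on a simple module. Thus the module is a simple module over $\fg\otimes(A/\sqrt I)$, which is a product of copies of $\fg$ indexed by finitely many points of $X\setminus\{x\}$. The remaining assertions follow.
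\end{proof}

\section{Classification of the extremal sheaves}\label{sec:classification}

A vector bundle on $\SB$ or $\SB^s$ is called \emph{tautological} if it has the form
\begin{equation}\label{eq:taut}
L^t\otimes S_{\lambda_1}(\SE_{z_1})\otimes\cdots\otimes S_{\lambda_k}(\SE_{z_k})\, ,
\end{equation}
with $t\in\ZZ$, distinct points $z_i$, and nonzero partitions $\lambda_i$ with at most $r-1$ parts. Its slope is $t$. In the coprime case, such a bundle descends to $M$ exactly when $\mu_r$ acts trivially on it, and the bundles obtained on $M$ in this way are those of the introduction.

\begin{theorem}\label{thm:main}
Every semistable torsion-free sheaf $\SV$ on $\SB^s$ satisfies $\delta(\SV)\geq0$. If $\SV$ is reflexive, then $\delta(\SV)=0$ if and only if $\SV$ is locally free and is an iterated extension of tautological bundles of slope $\mu(\SV)$. The bundle \eqref{eq:taut} is stable, and it determines $t$ and the set of pairs $(z_i,\lambda_i)$.
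\end{theorem}

\begin{proof}
The sheaf $\SV^{\vee\vee}$ is semistable, so the inequality follows from Corollary \ref{cor:hull} and Proposition \ref{prop:bogomolov}.

Let $\SV$ be reflexive with $\delta(\SV)=0$. By Proposition \ref{prop:bogomolov}, we may assume after twisting by a power of $L$ that $\SV$ is Hecke trivial. Choose a good point $x$. By Proposition \ref{prop:rep}, $\SV\cong\SV_R$ for a representation $R$ of $\Gamma$. By Lemma \ref{lem:simple}, a composition series of $R$ gives a filtration of $\SV$ by subbundles with tautological quotients of slope zero.

Conversely, by Lemma \ref{lem:basic}, a tautological bundle of slope $t$ restricts to a sum of copies of $\SO(tH)$ on a general Hecke quadric. So does an iterated extension of such bundles, and hence it has $\delta=0$.

We now prove that a tautological bundle $\ST$ is stable. We may assume that $t=0$. Let $\SW\subset\ST$ be a saturated subsheaf of rank $\rho>0$ and degree $w\geq0$. It is reflexive, so it is locally free along a general Hecke quadric $Q$. We have a nonzero map from $\det\SW|_Q=\SO(wH)$ to the trivial bundle $\bigwedge^\rho\ST|_Q$. Hence $w=0$, and this map is constant and nowhere zero. It follows that $\SW|_Q$ is a constant subbundle of $\ST|_Q$. So $\SW$ is Hecke trivial.

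Choose a point $x$ which is good for $\SW$ and different from the $z_i$. By Proposition \ref{prop:rep}, the inclusion $\SW\subset\ST$ comes from a nonzero subrepresentation of $\bigotimes_iS_{\lambda_i}(V_{z_i})$. This representation is irreducible, so $\SW=\ST$. Thus $\ST$ is stable.

Finally, two isomorphic tautological bundles have the same slope. Choose $x$ different from all the points occurring in either of them. Proposition \ref{prop:rep} and Lemma \ref{lem:simple} then show that they have the same pairs $(z_i,\lambda_i)$.
\end{proof}

There is also a version without semistability.

\begin{corollary}\label{cor:HN}
Let $\SV$ be a reflexive sheaf on $\SB^s$ whose Harder--Narasimhan factors $\SG_j$ have ranks $m_j$ and slopes $\mu_j$. Then
$$\ch_2(\SV)\cdot Q\,\leq\,\sum_jm_j\mu_j^2\, .$$
If equality holds, then $\SV$ is locally free and is an iterated extension of tautological bundles.
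\end{corollary}

\begin{proof}
By \eqref{eq:delta} we have
$$\ch_2(\SV)\cdot Q\,=\,\sum_j\left(m_j\mu_j^2-\frac{\delta(\SG_j)}{m_j}\right),$$
so the inequality follows from Theorem \ref{thm:main}.

If equality holds, then $\delta(\SG_j)=0$ for every $j$. By Corollary \ref{cor:hull} and Theorem \ref{thm:main}, each $\SG_j^{\vee\vee}$ is an iterated extension of tautological bundles, and it agrees with $\SG_j$ outside a closed substack $Z$ of codimension at least three. On a smooth stack, removing $Z$ does not change the first cohomology group of a vector bundle. So the successive extensions defining $\SV$ on $\SB^s\setminus Z$ extend, one at a time, to extensions of vector bundles on $\SB^s$. The resulting bundle is isomorphic to $\SV$, since both are reflexive and they agree outside $Z$.
\end{proof}

\begin{corollary}\label{cor:moduli}
Assume that $\deg\xi$ is coprime to $r$. Let $N$ be the moduli scheme of Gieseker semistable sheaves on $M$ with Chern character $\ch(\SU_z)$. Then $z\longmapsto\SU_z$ is an isomorphism $X\longrightarrow N$.
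\end{corollary}

\begin{proof}
The bundles $\SU_z$ are stable and pairwise non-isomorphic by Theorem \ref{thm:main}. So we have an injective morphism $X\longrightarrow N$.

Let $\SV$ be a Gieseker semistable sheaf with this Chern character. It is slope semistable, and $\delta(\SV)=0$. By Corollary \ref{cor:hull} and Theorem \ref{thm:main}, we also have $\delta(\SV^{\vee\vee})=0$. The class $c_1(\SU_z)\in\Pic(M)\cong\ZZ$ is coprime to $r$ \cite[Remark 2.9]{Ra73}. Hence $\SV^{\vee\vee}$ is stable, and so it is a tautological bundle of rank $r$.

A nontrivial irreducible representation of $\op{SL}_r(\CC)$ has dimension at least $r$, with equality only for the standard one and its dual. Thus $\SV^{\vee\vee}$ is $\SU_y\otimes\SL$ or $\SU_y^\vee\otimes\SL$, for some point $y$ and line bundle $\SL$. In the second case $r$ divides $2c_1(\SU_y)$. Then $r=2$, and $\SU_y^\vee$ is itself a twist of $\SU_y$. So we may assume that we are in the first case, where comparing determinants shows that $\SL$ is trivial. Now $\SV\subseteq\SU_y$, and the two sheaves have the same Hilbert polynomial. Hence $\SV=\SU_y$, and the morphism is surjective.

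It remains to show that the Kodaira--Spencer map $T_zX\longrightarrow\Ext^1(\SU_z,\SU_z)$ is an isomorphism. This goes back to \cite{NR75}, and it can be seen in our setting as follows. Choose $x\neq z$. The point $x$ is good for every self-extension of $\SE_z$ on $\SB^s$. By Proposition \ref{prop:rep} and Lemma \ref{lem:simple}, we obtain an injection
$$\Ext^1(\SU_z,\SU_z)\,\hookrightarrow\,H^1(\fg\otimes A,\End V_z)\, .$$
Let $\fm\subset A$ be the maximal ideal of $z$. The Hochschild--Serre sequence for the ideal $\fg\otimes\fm$ and Whitehead's lemmas identify the right hand side with
$$\Hom_\fg(\fg\otimes\fm/\fm^2,\End V_z)\, ,$$
which has dimension one. A nonzero tangent vector at $z$ gives the extension $\CC^r\otimes A/\fm^2$. This does not split, because $\fg\otimes\fm$ acts nontrivially on it.

Thus $N$ has dimension one and all its tangent spaces have dimension one, so it is a smooth curve. The bijection $X\longrightarrow N$ is therefore an isomorphism.
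\end{proof}

\section{Nef vector bundles}\label{sec:nef}

A vector bundle on $\SB^s$ is called nef if its pullback to every projective curve mapping to $\SB^s$ is nef. In this section we use Hecke products of dimension $n<\kappa$. A general one lies in $\SB^s$, so a vector bundle on $\SB^s$ is locally free along all of it.

\begin{lemma}\label{lem:roots}
Let $\SV$ be a vector bundle of rank $m$ and degree $e$ on $\SB^s$, which is nef on every Hecke line in $\SB^s$. Let $m+e<n<\kappa$, and let $Y$ be a general Hecke product of dimension $n$. Then
$$c(\SV|_Y)\,=\,\prod_{i=1}^m(1+u_iH)$$
for nonnegative rational numbers $u_i$. If a value $u$ occurs exactly $\nu$ times among the $u_i$, then $\nu u\in\ZZ$. Moreover, $\sum u_i=e$ and $\ch_2(\SV)\cdot Q=\sum u_i^2$.
\end{lemma}

\begin{proof}
The Hecke products lying in $\SB^s$ form an irreducible family preserved by $S_n$. So the Chern classes of $\SV|_Y$ are $S_n$-invariant. The invariant part of $H^*(Y,\CC)$ is generated by $H$, and $\SV$ has rank $m$. Hence the displayed factorization holds with some $u_i\in\CC$. The last two formulas follow by restricting to a coordinate line and a coordinate quadric.

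Let $\pi:Y\longrightarrow(\PP^1)^{n-1}$ forget the first factor, and put $H'=h_2+\cdots+h_n$. On each fiber of $\pi$, the bundle $\SV$ is a sum of line bundles of nonnegative degrees. Therefore $\SV|_Y(-h_1)$ has no higher direct image, and $\SW=\pi_*(\SV|_Y(-h_1))$ is a vector bundle of rank $e$. Since $\ch(\SV|_Y)=\sum(1+u_ih_1)\exp(u_iH')$, the Grothendieck--Riemann--Roch theorem gives $\ch(\SW)=\sum u_i\exp(u_iH')$. Equivalently,
$$c(\SW)=f(H')\, ,\qquad\text{where}\quad f(z)=\prod_{i=1}^m(1+u_iz)^{u_i}\in\CC[[z]]\, .$$

We have $(H')^{n-1}\neq0$, and $c_j(\SW)=0$ for $j>e$. Hence $f\equiv F\pmod{z^n}$ for a polynomial $F$ of degree at most $e$ with $F(0)=1$. Write
$$\frac{f'}{f}\,=\,\sum_{i=1}^m\frac{u_i^2}{1+u_iz}\,=\,\frac{a(z)}{b(z)}\, ,\qquad b(z)=\prod_{i=1}^m(1+u_iz)\, ,$$
so that $\deg a\leq m-1$. The polynomial $F'b-Fa$ is divisible by $z^{n-1}$, and its degree is at most $e+m-1<n-1$. So it is zero, and $F'/F=a/b$.

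If $u\neq0$ occurs $\nu$ times, then the residue of $a/b$ at $-1/u$ is $\nu u$. The residue of $F'/F$ there is the order of vanishing of $F$. Thus $\nu u$ is a nonnegative integer.
\end{proof}

\begin{lemma}\label{lem:quotient}
In the situation of Lemma \ref{lem:roots}, order the roots so that $u_1\leq\cdots\leq u_m$. Assume that $\SV$ is nef and that $n\geq2^{m-1}m^2e$. Then every torsion-free quotient $\SG$ of $\SV$ of rank $\rho$ satisfies
$$\deg\SG\,\geq\,u_1+\cdots+u_\rho\, .$$
\end{lemma}

\begin{proof}
Put $w=\deg\SG$. On a general $Y$ we have a nonzero map $\bigwedge^\rho\SV|_Y\longrightarrow\SO(wH)$. Its image is $\SO(wH)$ tensored with an ideal sheaf. Blow up this ideal, and let $D$ be the resulting effective Cartier divisor. On the blow-up, the line bundle of class $P=wH-D$ is a quotient of the pullback of $\bigwedge^\rho\SV$. So $P$ is nef, and in particular $w\geq0$. As $D$ is effective and $P,H$ are nef,
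\begin{equation}\label{eq:mixed}
0\,\leq\,P^j\cdot H^{n-j}\,\leq\,w^jH^n\qquad(0\leq j\leq n)\, .
\end{equation}

For a subset $J\subset\{1,\ldots,m\}$ with $\rho$ elements, put $u_J=\sum_{i\in J}u_i$. The number $s$ of these subsets is at most $2^{m-1}$. The bundle $(\bigwedge^\rho\SV)^\vee\otimes\SO(P)$ on the blow-up has a nowhere vanishing section, so its top Chern class is zero. This means that
\begin{equation}\label{eq:relation}
\prod_J(u_JH-P)\,=\,0\, .
\end{equation}

Suppose that $w<u_1+\cdots+u_\rho$. Then $w<e$. By Lemma \ref{lem:roots}, the number $u_1+\cdots+u_\rho$ has denominator at most $m$, since it involves at most one group of equal roots only partially. Hence $u_J\geq w+1/m$ for every $J$, and
$$\frac{w}{u_J}\,\leq\,1-\frac1{mw+1}\,\leq\,\theta:=1-\frac1{me}\, .$$

Put $K=m^2e$. The class $u_JH-P$ divides $H^K-u_J^{-K}P^K$, so \eqref{eq:relation} gives
$$\prod_J\left(H^K-u_J^{-K}P^K\right)\,=\,0\, .$$
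We have $sK\leq n$. Multiply by $H^{n-sK}$, expand the product, and apply \eqref{eq:mixed} to every term other than $H^n$. We obtain
$$H^n\,\leq\,\left((1+\theta^K)^s-1\right)H^n\, .$$
However, $\theta^K\leq\exp(-m)$, and so
$$s\,\theta^K\,\leq\,2^{m-1}\exp(-m)\,\leq\,\exp(-1)\,<\,\log2\, .$$
Thus $(1+\theta^K)^s<2$, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:nef}
Let $\SV$ be a vector bundle of rank $m$ and degree $e$ on $\SB^s$. Assume that one of the following holds:
\begin{enumerate}
\item $\SV$ is semistable, it is nef on every Hecke line in $\SB^s$, and $m+e<\kappa-1$;
\item $\SV$ is nef, and $2^mm^2(e+1)\leq\kappa-1$.
\end{enumerate}
Then $\SV$ is an iterated extension of tautological bundles.
\end{theorem}

\begin{proof}
Take $n=\kappa-1$. In both cases $m+e<n$, so Lemma \ref{lem:roots} applies. Let $u_1\leq\cdots\leq u_m$ be the roots that it provides.

In case (1), since the $u_i$ are real, \eqref{eq:delta} gives
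$$\delta(\SV)\,=\,\Big(\sum_iu_i\Big)^2-m\sum_iu_i^2\,\leq\,0\, .$$
By Theorem \ref{thm:main}, equality holds and $\SV$ has the required form.

In case (2), let $v_1\leq\cdots\leq v_m$ be the Harder--Narasimhan slopes of $\SV$, each repeated according to the rank of its factor. Apply Lemma \ref{lem:quotient} to the quotients of $\SV$ by the terms of the Harder--Narasimhan filtration. We get
\begin{equation}\label{eq:major}
v_1+\cdots+v_\rho\,\geq\,u_1+\cdots+u_\rho
\end{equation}
whenever $\rho$ is the rank of one of these quotients. Between two consecutive such ranks, the left hand side is linear in $\rho$ and the right hand side is convex. So \eqref{eq:major} holds for all $\rho$. It is an equality for $\rho=m$. Thus $(v_i)$ is majorized by $(u_i)$, and consequently
$$\sum_iv_i^2\,\leq\,\sum_iu_i^2\,=\,\ch_2(\SV)\cdot Q\, .$$
We are therefore in the equality case of Corollary \ref{cor:HN}, which gives the result.
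\end{proof}

Theorem \ref{thm:nefIntro} follows from Theorem \ref{thm:nef} and \eqref{eq:kappa}.

\begin{remark}\label{rem:sharp}
{\rm The tangent bundle of $M$ is stable \cite{WW26}. It has rank $(r^2-1)(g-1)$ and degree $2r$. It is also globally generated on every Hecke line in $M$, because $H^1(X,\mathcal{E}nd\,E)$ is a quotient of the fixed vector space $H^1(X,\mathcal{H}om(E^+,E^-))$ along such a line. Once its rank exceeds $2r$, its slope is not an integer, so it is not tautological. Hence the bound on $m+e$ in Theorem \ref{thm:nefIntro}(1) cannot be replaced by one growing faster than linearly in $g$.}
\end{remark}

\end{document}
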